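\documentclass{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Xdm}{(\X,\sfd,\mm)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\bx}{\mathbf x}
\newcommand{\En}{{\sf E}}
\newcommand{\len}{{\sf len}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\cd}{{\rm CD}}
\newcommand{\rcd}{{\rm RCD}}
\renewcommand{\d}{{\rm d}}
\newcommand{\fr}{\hfill$\blacksquare$}

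\title{Bochner's theorem on the first Betti number for branching CD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bochner's theorem on the first Betti number has been extended to metric measure spaces by lifting the curvature-dimension condition to a cover, a step that requires some control on the branching of geodesics.

We give an argument that needs no such control. The first Betti number of a compact $\cd(K,\infty)$ space vanishes if $K>0$. If $K=0$, every closed form of least Lipschitz constant in its class has constant length.

We deduce that $b_1\le 3^N-1$ on every compact $\cd(0,N)$ space. We obtain the sharp bound $b_1\le N$ under an additional assumption, either on a single blow-up or on the stable norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
One of the oldest links between Ricci curvature and topology is Bochner's theorem \cite{Bochner}. For a closed Riemannian $n$-manifold it says that:
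\begin{itemize}
\item[i)] if ${\rm Ric}>0$, the first Betti number $b_1$ vanishes;
\item[ii)] if ${\rm Ric}\ge0$, harmonic $1$-forms have constant length, and therefore $b_1\le n$.
\end{itemize}
The curvature-dimension condition $\cd(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{SturmI,SturmII} gives a meaning to these hypotheses on a metric measure space. Whether it also yields the conclusions has been decided under further assumptions:
\begin{itemize}
\item[-] On non-branching spaces with $N<\infty$, the reduced curvature-dimension condition is local and passes to the universal cover, when this exists. This is due to Bacher and Sturm \cite{BS}, who deduce that the fundamental group is finite if $K>0$. For $K=0$, volume comparison on the cover gives $b_1\le N$.
\item[-] For $\rcd(K,N)$ spaces with $N<\infty$, the universal cover was constructed in \cite{MW}. The bound $b_1\le N$ is proved in \cite{MMP}, even for almost non-negative curvature. See also \cite{GR} for harmonic forms on these spaces.
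\item[-] For smooth Finsler $n$-manifolds of Berwald type with non-negative weighted Ricci curvature, the bound $b_1\le n$ follows from Ohta's splitting theorem \cite[Theorem 5.6]{Ohta}.
\end{itemize}
These arguments are not available on a general $\cd$ space. Geodesics can branch, and Rajala \cite{Rajala16} showed that the condition is then not local, so there is no evident way to lift it. The splitting theorem fails already in normed spaces, there is no linear Hodge theory, and even rectifiability is open (see \cite{Li,MR} for recent progress). To our knowledge it was not known whether a $\cd(K,N)$ space with $K>0$ can map essentially onto the circle, nor whether $b_1$ is finite on a compact $\cd(0,N)$ space.

We answer both questions. For a compact space $\X$, with no assumption on branching, we prove the following:
\begin{itemize}
\item[a)] If $\X$ is $\cd(K,\infty)$ with $K>0$, then $b_1(\X)=0$ (Theorem \ref{thm:vanishing}). This covers all $\cd(K,N)$ spaces with $K>0$ and $N<\infty$.
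\item[b)] If $\X$ is $\cd(0,\infty)$, then every closed form of least Lipschitz constant in its class has constant length, and the $L^p$ norm of a cohomology class does not depend on $p$ (Theorem \ref{thm:constant}).
\item[c)] If $\X$ is $\cd(0,\infty)$ and contains a non-empty open set of Hausdorff dimension $D$, then $b_1(\X)\le3^D-1$ (Theorem \ref{thm:bound}). In particular, $b_1\le 3^N-1$ on $\cd(0,N)$ spaces.
\item[d)] If $\X$ is $\cd(0,\infty)$ and one of its blow-ups is a smooth or strictly convex normed space of dimension $k$, then $b_1(\X)\le k$ (Theorem \ref{thm:tangent}). If $\X$ is $\cd(0,N)$ and its stable norm is polyhedral, then $b_1(\X)\le N$ (Theorem \ref{thm:poly}). Flat tori show that these bounds are sharp.
\end{itemize}
We do not obtain the sharp bound $b_1\le N$ for all $\cd(0,N)$ spaces, nor any bound for $K<0$; see Remark \ref{rem:open}.

Let us describe the proof. If $b_1\neq0$, there is a $1$-Lipschitz map $u$ from $\X$ to a circle which grows at unit speed along a ray issuing from each point. We transport mass many times around the circle, along polygons of almost least energy. At any given time most of this mass lies over a short arc. On this part the curvature-dimension condition of $\X$ itself can be applied to consecutive marginals, without undoing the winding. The entropy is thus almost convex along arbitrarily long transports, which gives a) and b). Forms of least Lipschitz constant need not make up a vector space, so in c) and d) the Borsuk--Ulam theorem replaces Bochner's dimension count.

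Several ingredients have precedents. Replacing pieces of a plan by optimal interpolations of its marginals is a standard device, see \cite{Lisini,GN}. A small entropic penalization is used to obtain convexity in time in \cite{Lavenant,BM}. The rays come from the weak KAM construction \cite{Fathi}, and best Lipschitz maps to the circle are studied on manifolds in \cite{DU}. Bounding the size of a family of functions by making one of its members vanish on a net is in the spirit of \cite{CM,Cheeger}.

\section{Preliminaries}
\begin{quote}
\begin{center}\textbf{Standing assumptions}\end{center}
$(\X,\sfd)$ is a compact geodesic space and $\mm$ is a Borel probability measure with full support. Balls $B_r(x)$ are open. By compactness, $\inf_x\mm(B_r(x))>0$ for every $r>0$.
\end{quote}

\subsection{Optimal transport and curvature-dimension conditions}
We write $\cP(\X)$ for the Borel probability measures on $\X$, $\Pi(\mu,\mu')$ for the couplings of $\mu$ and $\mu'$, and $W_2$ for the Wasserstein distance. The entropy of $\mu\in\cP(\X)$ is $\Ent(\mu):=\int g\log g\,\d\mm$ if $\mu=g\mm$, and $+\infty$ if $\mu$ is not absolutely continuous. We have
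\begin{equation}\label{eq:entbounds}
\mu(E)=1\ \Rightarrow\ \Ent(\mu)\ge-\log\mm(E)\ge0,\qquad\qquad \mu\le C\mm\ \Rightarrow\ \Ent(\mu)\le\log C.
\end{equation}
Put $H(p):=-p\log p-(1-p)\log(1-p)$. Since $t\log t$ is convex and superadditive, for $p\in[0,1]$ we have
\begin{equation}\label{eq:mix}
(1-p)\Ent(\mu)+p\,\Ent(\mu')-H(p)\le\Ent\big((1-p)\mu+p\mu'\big)\le(1-p)\Ent(\mu)+p\,\Ent(\mu').
\end{equation}

The space $\Xdm$ is $\cd(K,\infty)$ if any two measures of finite entropy are joined by a $W_2$-geodesic along which the entropy satisfies the $K$-convexity inequality. A compact space of full support with this property is automatically geodesic \cite{SturmI}. We only use midpoints, in the following form: if $\mu,\mu'$ have finite entropy, there is $\beta\in\cP(\X^3)$ with marginals $\mu,\bar\mu,\mu'$ such that
\begin{equation}\label{eq:CD}
\begin{split}
\int\big(\sfd^2(x,z)+\sfd^2(z,y)\big)\,\d\beta(x,z,y)&=\tfrac12W_2^2(\mu,\mu'),\\
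\Ent(\bar\mu)&\le\tfrac12\Ent(\mu)+\tfrac12\Ent(\mu')-\tfrac K8W_2^2(\mu,\mu').
\end{split}
\end{equation}

For the condition $\cd(K,N)$ with $N<\infty$ we refer to \cite{SturmII}, where the following facts are proved. It implies $\cd(K,\infty)$ when the measure is finite, and it implies compactness when $K>0$. It also gives the Bishop--Gromov inequality and the bound $\dim_H\X\le N$.

We shall need Strassen's theorem \cite[Theorem 11]{Strassen} in the following form.
\begin{theorem}\label{thm:strassen}
Let $R\subset\X\times\X$ be closed. Assume that $\mm(\{y:(x,y)\in R\text{ for some }x\in A\})\ge\mm(A)$ for every closed $A\subset\X$. Then some $\alpha\in\Pi(\mm,\mm)$ is concentrated on $R$.
\end{theorem}

\subsection{Closed forms and the stable norm}\label{se:forms}
Since $\X$ is not known to have a universal cover, we work with \v Cech cohomology.

\begin{definition}[First Betti number]
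We denote by $b_1(\X)\in\N\cup\{0,\infty\}$ the rank of $\check H^1(\X;\Z)$, that is, of the group of homotopy classes of continuous maps $\X\to\R/\Z$.
\end{definition}

The space $\X$ is connected and locally path connected, so such a map is null-homotopic exactly when it has degree zero on every loop. In particular the group is torsion free. If $\X$ is semi-locally simply connected, $b_1(\X)$ is the usual first Betti number. If $\X$ has a universal cover, it is the revised first Betti number of \cite{MMP}.

Let $b$ be an integer with $1\le b\le b_1(\X)$, and fix $\Theta\colon\X\to\R^b/\Z^b$ whose components have independent homotopy classes. After a uniform approximation, we may assume that these components are $\lambda$-Lipschitz for some $\lambda>0$. Put $\rho:=1/(4\lambda)$. For $\sfd(x,y)\le\rho$, let $\Omega(x,y)\in[-\frac14,\frac14]^b$ be the representative of $\Theta(y)-\Theta(x)$.

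\begin{definition}[Closed forms]
A \emph{closed form of class} $\ell\in\R^b$ is a function
\[
\omega(x,y)=\ell\cdot\Omega(x,y)+f(y)-f(x),\qquad\sfd(x,y)\le\rho,
\]
with $f\in C(\X)$. We put $\Lip(\omega):=\sup|\omega(x,y)|/\sfd(x,y)$, the supremum being over $0<\sfd(x,y)\le\rho$. The \emph{stable norm} $\|\ell\|$ is the infimum of $\Lip(\omega)$ over the closed forms of class $\ell$. A form attaining it is called \emph{optimal}.
\end{definition}

Closed forms are continuous and antisymmetric, and
\begin{equation}\label{eq:cocycle}
\omega(x,y)+\omega(y,z)=\omega(x,z)\qquad\text{whenever }{\rm diam}\{x,y,z\}\le\rho.
\end{equation}
For a curve $\gamma$ we put $\int_\gamma\omega:=\sum_j\omega(\gamma_{t_{j-1}},\gamma_{t_j})$, using any subdivision into arcs of diameter at most $\rho$. This integral is continuous under uniform convergence of curves, and it is at most $\Lip(\omega)$ times the length of $\gamma$. On a loop it equals $\ell\cdot\deg(\Theta\circ\gamma)$.

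\begin{lemma}
Every class contains an optimal form, and $\|\cdot\|$ is a norm on $\R^b$.
\end{lemma}
\begin{proof}
As $\X$ is geodesic, a bound on $\ell$ and $\Lip(\omega)$ gives a bound on the Lipschitz constant of $f$. Optimal forms thus exist by the Arzel\`a--Ascoli theorem. Clearly $\|\cdot\|$ is a finite seminorm. If $\|\ell\|=0$, the zero form has class $\ell$, so $\ell$ annihilates the vectors $\deg(\Theta\circ\gamma)\in\Z^b$ for all loops $\gamma$. These vectors span $\R^b$. Indeed, otherwise some $\zeta\in\Z^b\setminus\{0\}$ would annihilate them, and $\zeta\cdot\Theta$ would be null-homotopic. Hence $\ell=0$.
\end{proof}

The next lemma is a metric version of the weak KAM theorem. It does not involve curvature, and we prove it in Appendix \ref{A}.

\begin{lemma}\label{le:KAM}
If $\|\ell\|=1$, there is an optimal form $\omega$ of class $\ell$ with the following property: for every $x\in\X$ and $r\in(0,\rho]$ there is $y\in\X$ with $\omega(x,y)=\sfd(x,y)=r$.
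\end{lemma}

\begin{definition}[Calibration]
Let $L>0$. A $1$-Lipschitz map $u\colon\X\to\R/L\Z$ is a \emph{calibration} if for every $x\in\X$ and $T>0$ there is a $1$-Lipschitz curve $\gamma\colon[0,T]\to\X$ with $\gamma_0=x$ and $u(\gamma_t)=u(x)+t$ for all $t$. We call such a curve a \emph{ray}.
\end{definition}

\begin{corollary}\label{cor:calibration}
Let $\zeta\in\Z^b\setminus\{0\}$ and $L:=1/\|\zeta\|$. There are an optimal form $\omega$ of class $L\zeta$ and a calibration $u\colon\X\to\R/L\Z$ with $u(y)=u(x)+\omega(x,y)$ whenever $\sfd(x,y)\le\rho$.
\end{corollary}
\begin{proof}
Take $\omega(x,y)=L\zeta\cdot\Omega(x,y)+f(y)-f(x)$ from Lemma \ref{le:KAM} and put $u:=L\zeta\cdot\Theta+f$. This map is locally $1$-Lipschitz, hence $1$-Lipschitz. If $\omega(x,y)=\sfd(x,y)$, then by \eqref{eq:cocycle} every unit speed geodesic from $x$ to $y$ is a ray. Concatenating such geodesics, we obtain rays of any length from any point.
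\end{proof}

\section{Polygonal interpolation along a calibration}
This section is devoted to the following statement, which contains all our use of the curvature bound $\cd(K,\infty)$.

\begin{proposition}\label{prop:main}
Let $\Xdm$ be $\cd(K,\infty)$ with $K\ge0$, and let $u\colon\X\to\R/L\Z$ be a calibration. Then $K=0$. Moreover, $\mm(A^r)\ge\mm(A)$ for every closed $A\subset\X$ and $r>0$, where
\[
A^r:=\{y\in\X:\ \sfd(x,y)\le r\text{ and }u(y)=u(x)+r\text{ for some }x\in A\}.
\]
\end{proposition}

\subsection{Admissible and good polygons}
Fix a closed set $A$ with $\mm(A)>0$ and $u(A)\subset[-\frac L{10},\frac L{10}]$ modulo $L$. Fix also $\delta\in(0,\frac L{100}]$, $T\ge L$, and a multiple $n$ of $4$ so large that
\begin{equation}\label{eq:n}
\tau:=T/n\le\delta\qquad\text{and}\qquad (T+L)^2<nL^2/16.
\end{equation}
We put
\[
\nu:=\frac{\mm|_A}{\mm(A)},\qquad\qquad\Lambda:=\frac2{\inf_x\mm(B_\delta(x))}.
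\]
It will matter that $\Lambda$ depends neither on $T$ nor on $n$.

The \emph{winding} of a curve $\gamma$ is the increment of a lift of $u\circ\gamma$ to $\R$. Its absolute value is at most the length of $\gamma$. For $i=0,\dots,n$, let $S_i$ be the set of points where $u$ has a representative in $[i\tau-\frac L5,i\tau+\frac L5]$, and let $a_i\colon S_i\to\R$ be this representative. If $x\in S_i$, $y\in S_j$ and $|i-j|\le2$, then $|a_j(y)-a_i(x)|\le\frac{2L}5+2\tau<\frac L2$. Hence for such points
\begin{equation}\label{eq:slabs}
\begin{gathered}
\sfd(x,y)\ge|a_j(y)-a_i(x)|,\\
\text{every curve from $x$ to $y$ of length less than $L/2$ has winding }a_j(y)-a_i(x).
\end{gathered}
\end{equation}
For $x\in A$ we write $T_x:=T-a_0(x)$.

A \emph{polygon} is an element $\bx=(x_0,\dots,x_n)$ of $A\times\X^n$. Its sides, length and energy are
\[
d_j:=\sfd(x_{j-1},x_j),\qquad\len(\bx):=\sum_{j=1}^nd_j,\qquad\En(\bx):=n\sum_{j=1}^nd_j^2\ \ge\ \len(\bx)^2.
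\]
We call $\bx$ \emph{fine} if $d_j<L/4$ for all $j$. In this case $w_i(\bx)$ denotes the winding of a broken geodesic through $x_0,\dots,x_i$. It does not depend on the choice of the geodesics and is continuous in $\bx$. Thus the set
\[
\cS:=\{\bx\text{ fine}:\ w_n(\bx)>T_{x_0}\}
\]
is open in $A\times\X^n$.

\begin{definition}
A polygon $\bx$ is \emph{admissible} if either $\bx\in\cS$ or $\bx$ is not fine. It is \emph{good} if
\[
\bx\in\cS,\qquad\len(\bx)\le T_{x_0}+3\delta,\qquad\En(\bx)\le\len(\bx)^2+\delta^2.
\]
\end{definition}

Polygons which are not fine are allowed because optimal interpolation may create some of them. By \eqref{eq:n} they have too much energy to be of use to a minimizer.

\begin{lemma}\label{le:good}
If $\bx$ is good, then for $i=0,\dots,n$
\begin{equation}\label{eq:good}
\sfd(x_0,x_i)\le\tfrac inT_{x_0}+4\delta,\qquad\big|w_i(\bx)-\tfrac inT_{x_0}\big|\le4\delta.
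\end{equation}
Moreover $x_i\in S_i$ for all $i$, and $a_n(x_n)>T$.
\end{lemma}
\begin{proof}
Put $s_i:=d_1+\dots+d_i$, so that $T_{x_0}<w_n\le s_n\le T_{x_0}+3\delta$. We have
\[
\sum_{j=1}^n\Big(d_j-\frac{s_n}n\Big)^2=\frac{\En(\bx)-s_n^2}n\le\frac{\delta^2}n,
\]
so $|s_i-\frac ins_n|\le\delta$ by the Cauchy--Schwarz inequality. Hence $-\delta\le s_i-\frac inT_{x_0}\le4\delta$. Since $s_i-w_i$ is non-decreasing in $i$, we also have $0\le s_i-w_i\le3\delta$, and \eqref{eq:good} follows. The number $a_0(x_0)+w_i$ represents $u(x_i)$, and it differs from $i\tau$ by at most $|a_0(x_0)|+4\delta\le L/5$. So $x_i\in S_i$ and $a_i(x_i)=a_0(x_0)+w_i$. For $i=n$ this number exceeds $T$.
\end{proof}

\subsection{Plans of almost least energy}
Let $\cC$ be the set of $\alpha\in\cP(A\times\X)$ with first marginal $\nu$ and second marginal at most $\Lambda\mm$. An \emph{admissible plan} is a probability measure $\pi$ on admissible polygons such that the law of $(x_0,x_n)$ belongs to $\cC$. We denote the law of $x_i$ by $\pi_i$. With the convention $\inf\emptyset=+\infty$, put
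\[
c(x,y):=\inf\{\En(\bx):\ \bx\in\cS,\ x_0=x,\ x_n=y\},\qquad\qquad I:=\inf_{\alpha\in\cC}\int c\,\d\alpha.
\]
As $\cS$ is open, $c$ is upper semicontinuous.

\begin{lemma}\label{le:energy}
The number $I$ is finite, and:
\begin{itemize}
\item[{\rm i)}] every admissible plan $\pi$ satisfies $\int\En\,\d\pi\ge I+\delta^2\,\pi(\{\bx\text{ not good}\})$;
\item[{\rm ii)}] for every $\eta>0$ there is an admissible plan $\pi$ with $\int\En\,\d\pi\le I+3\eta$, all of whose marginals have bounded density.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a curve from $x\in A$ to $y$ with winding larger than $T_x$ and length $s\le T_x+3\delta$. Cut it into $n$ arcs of equal length. By \eqref{eq:n} their endpoints form a polygon in $\cS$, so that
\begin{equation}\label{eq:curve}
c(x,y)\le s^2.
\end{equation}
The rays defined on $[0,T+L]$ form a compact set, so we can select one of them from each $x\in A$ in a Borel way. Let $z(x)$ be its position at time $T_x+\delta$. Following the ray up to $z(x)$ and then a geodesic, we get from \eqref{eq:curve}
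\begin{equation}\label{eq:reroute}
c(x,y)\le(T_x+2\delta)^2\qquad\forall y\in B_\delta(z(x)).
\end{equation}
Draw $x$ from $\nu$ and then $y$ from the normalized restriction of $\mm$ to $B_\delta(z(x))$. The law of $(x,y)$ is in $\cC$, and thus $I<\infty$.

\noindent\textsc{Proof of} i). Call an admissible polygon \emph{long} if it is not fine or if $\len(\bx)>T_{x_0}+3\delta$. In both cases, using \eqref{eq:n} in the first,
\[
\En(\bx)\ge(T_{x_0}+3\delta)^2\ge(T_{x_0}+2\delta)^2+\delta^2.
\]
If $\bx$ is admissible and not long, then \eqref{eq:curve} gives $c(x_0,x_n)\le\len(\bx)^2\le\En(\bx)$. If in addition $\bx$ is not good, then $c(x_0,x_n)\le\En(\bx)-\delta^2$.

The non-negative measure $\sigma:=\Lambda\mm-\pi_n$ gives mass at least $1$ to every ball of radius $\delta$. Draw $\bx$ from $\pi$. If $\bx$ is not long, put $y:=x_n$. If it is long, draw $y$ from the normalized restriction of $\sigma$ to $B_\delta(z(x_0))$, which is at most $\sigma$. The law of $y$ is at most $\pi_n+\sigma=\Lambda\mm$, so the law $\alpha$ of $(x_0,y)$ is in $\cC$. By \eqref{eq:reroute} and the inequalities above,
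\[
I\le\int c\,\d\alpha\le\int\En\,\d\pi-\delta^2\,\pi(\{\bx\text{ not good}\}).
\]

\noindent\textsc{Proof of} ii). Choose $\alpha\in\cC$ with $\int c\,\d\alpha\le I+\eta$. Let $(O_j)_{j\ge1}$ be a countable base of non-empty open subsets of $\X^{n-1}$, and put
\[
O_0:=\{(x_1,\dots,x_{n-1}):\ \sfd(x_1,x_2)>L/4\}.
\]
This open set is not empty, because $u$ is onto and $1$-Lipschitz. If $c(x,y)<\infty$, let $j(x,y)$ be the least $j\ge1$ such that
\[
\{x\}\times\overline{O_j}\times\{y\}\subset\cS\cap\{\En<c(x,y)+\eta\}.
\]
Such an index exists because $\cS$ is open, and it is a Borel function of $(x,y)$. Given $J\in\N$, redefine $j(x,y)$ to be $0$ where it exceeds $J$.

Draw $(x_0,x_n)$ from $\alpha$, and then the other vertices from the normalized restriction of $\mm^{\otimes(n-1)}$ to $O_{j(x_0,x_n)}$. The resulting plan is admissible. Its marginals have bounded density, since only finitely many $O_j$ occur. Its energy is at most $I+2\eta+n^2{\rm diam}(\X)^2\,\alpha(\{j=0\})$, and the last term is at most $\eta$ for $J$ large.
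\end{proof}

We now select among the plans of almost least energy by means of the entropy.

\begin{lemma}[Almost convexity of the entropy]\label{le:convex}
Let $\Xdm$ be $\cd(K,\infty)$ and $\eta>0$. There is a probability measure on good polygons whose marginals $\mu_0,\dots,\mu_n$ have finite entropies $e_i:=\Ent(\mu_i)$ satisfying
\begin{align}
&e_0\le-\log\mm(A)+\eta,\qquad\qquad e_n\le\log\Lambda+\eta,\label{eq:ends}\\
&e_i\le\tfrac12(e_{i-1}+e_{i+1})-\tfrac K8W_2^2(\mu_{i-1},\mu_{i+1})+\eta,\qquad 0<i<n.\label{eq:convex}
\end{align}
\end{lemma}
\begin{proof}
\textsc{Step 1}. For $\varepsilon>0$ consider, on admissible plans, the functional
\[
F_\varepsilon(\pi):=\int\En\,\d\pi+\varepsilon\sum_{i=1}^{n-1}\Ent(\pi_i).
\]
By Lemma \ref{le:energy} and \eqref{eq:entbounds}, its infimum is finite and tends to $I$ as $\varepsilon\downarrow0$. Choose an admissible plan $\pi$ with $F_\varepsilon(\pi)\le\inf F_\varepsilon+\varepsilon^2$, and let $p:=\pi(\{\bx\text{ not good}\})$. Lemma \ref{le:energy} i) shows that $p\to0$ as $\varepsilon\downarrow0$.

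For $\varepsilon$ small, write $\pi=(1-p)\pi^g+p\pi^b$, where $\pi^g$ and $\pi^b$ are the normalized restrictions of $\pi$ to the good polygons and to the others. If $p=0$, the terms involving $\pi^b$ are absent. Let $\mu_i:=\pi^g_i$. For $0<i<n$ the entropies of $\mu_i$ and $\pi^b_i$ are finite by \eqref{eq:mix}. Also $\mu_0\le\nu/(1-p)$ and $\mu_n\le\Lambda\mm/(1-p)$, so \eqref{eq:ends} holds for $\varepsilon$ small.

\noindent\textsc{Step 2}. Fix $0<i<n$, and let $\beta$ and $\bar\mu$ be given by \eqref{eq:CD} for the pair $\mu_{i-1},\mu_{i+1}$. Glue, along their common marginals, the law of $(x_0,\dots,x_{i-1})$ under $\pi^g$, the measure $\beta$, and the law of $(x_{i+1},\dots,x_n)$ under $\pi^g$. We obtain a probability measure $\pi'$ on polygons with $\pi'_i=\bar\mu$ and $\pi'_j=\mu_j$ for $j\ne i$. Since
\[
\int(d_i^2+d_{i+1}^2)\,\d\pi^g\ge\frac12\int\sfd^2(x_{i-1},x_{i+1})\,\d\pi^g\ge\frac12W_2^2(\mu_{i-1},\mu_{i+1})=\int(d_i^2+d_{i+1}^2)\,\d\pi'
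\]
and the laws of the other sides are unchanged, we have $\int\En\,\d\pi'\le\int\En\,\d\pi^g$.

We claim that $\pi'$-a.e.\ polygon $\bx$ is admissible. By Lemma \ref{le:good}, almost surely $x_j\in S_j$ for all $j\ne i$ and $a_n(x_n)>T$, because these properties only involve the marginals. If $\bx$ is not fine there is nothing to prove. If it is fine, apply \eqref{eq:slabs} to the broken geodesic through $x_{i-1},x_i,x_{i+1}$ and to each of the remaining sides. The windings add up to
\[
w_n(\bx)=a_n(x_n)-a_0(x_0)>T_{x_0},
\]
so $\bx\in\cS$.

\noindent\textsc{Step 3}. By the previous step, $\pi'':=(1-p)\pi'+p\pi^b$ is an admissible plan. Its energy is not larger than that of $\pi$, and only its $i$-th marginal differs from that of $\pi$. Hence, by \eqref{eq:mix},
\[
-\varepsilon^2\le F_\varepsilon(\pi'')-F_\varepsilon(\pi)\le\varepsilon\big(\Ent(\pi''_i)-\Ent(\pi_i)\big)\le\varepsilon\Big((1-p)\big(\Ent(\bar\mu)-e_i\big)+H(p)\Big).
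\]
Thus $e_i\le\Ent(\bar\mu)+\frac{H(p)+\varepsilon}{1-p}$. Together with \eqref{eq:CD}, this gives \eqref{eq:convex} for all $i$ once $\varepsilon$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
\textsc{Step 1}. We show that $K=0$. Let $A:=u^{-1}([-\frac L{10},\frac L{10}])$, which has non-empty interior, and $\delta:=L/100$. Take $T\ge L$, then $n=4q$ as in \eqref{eq:n}, and apply Lemma \ref{le:convex}. Write $D_i:=W_2(\mu_{i-1},\mu_{i+1})$ and $\bar a_j:=\int a_j\,\d\mu_j$. Then $|\bar a_j-j\tau|\le L/5$, and $D_i\ge\bar a_{i+1}-\bar a_{i-1}$ by \eqref{eq:slabs}. Therefore
\[
\sum_{i=q}^{3q}D_i\ge\bar a_{3q+1}+\bar a_{3q}-\bar a_q-\bar a_{q-1}\ge T-L,\qquad\text{so that}\qquad q\sum_{i=q}^{3q}D_i^2\ge\frac{q\,(T-L)^2}{2q+1}\ge\frac{(T-L)^2}3.
\]
Multiplying \eqref{eq:convex} by $\min\{i,n-i\}$ and adding over $i$, we find
\[
0\le e_{2q}\le\frac{e_0+e_n}2-\frac K{24}(T-L)^2+n^2\eta.
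\]
Letting $\eta\downarrow0$ and using \eqref{eq:ends}, we get $K(T-L)^2\le12\log(\Lambda/\mm(A))$. The right hand side does not depend on $T$, so $K=0$.

\noindent\textsc{Step 2}. We prove that $\mm(A^r)\ge\mm(A)$ when $\mm(A)>0$ and $u(A)$ lies in an arc of length $L/5$. Adding a constant to $u$, we may assume that this arc is $[-\frac L{10},\frac L{10}]$. Fix $\delta\le L/100$ and an integer $M\ge2$ with $M\delta\ge L$ and $Mr\ge L$. Put $T:=Mr$, take a multiple $n$ of $4M$ satisfying \eqref{eq:n}, and apply Lemma \ref{le:convex}.

For $i:=n/M$ and $x\in A$ we have $|\frac inT_x-r|\le\delta$. So by \eqref{eq:good} the measure $\mu_i$ is concentrated on the compact set
\[
A^{r,\delta}:=\big\{y:\ \sfd(x,y)\le r+5\delta\text{ and }{\rm dist}\big(u(y),u(x)+r\big)\le5\delta\text{ for some }x\in A\big\}.
\]
By \eqref{eq:convex} the sequence $j\mapsto e_j-\eta j(n-j)$ is convex. With \eqref{eq:entbounds} this gives
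\[
-\log\mm(A^{r,\delta})\le e_i\le\Big(1-\frac1M\Big)e_0+\frac{e_n}M+n^2\eta\le e_0+\frac{e_n}M+n^2\eta.
\]
Letting $\eta\downarrow0$ we obtain $\mm(A^{r,\delta})\ge\Lambda^{-1/M}\mm(A)$, and letting $M\to\infty$ we obtain $\mm(A^{r,\delta})\ge\mm(A)$. By compactness the sets $A^{r,\delta}$ decrease to $A^r$ as $\delta\downarrow0$, and the claim follows.

\noindent\textsc{Step 3}. Let $A$ be any closed set. Partition the circle into five half-open arcs $J_1,\dots,J_5$ of length $L/5$, and let $A_j\subset A\cap u^{-1}(J_j)$ be compact. The sets $A_j^r\subset A^r$ are disjoint, since $u(A_j^r)\subset J_j+r$. Hence $\mm(A^r)\ge\sum_j\mm(A_j)$, and we conclude by inner regularity. \qed

\section{Bochner's theorem and consequences}
We keep the notation of Section \ref{se:forms}.

\subsection{Vanishing and forms of constant length}
\begin{theorem}[Vanishing theorem]\label{thm:vanishing}
Let $\Xdm$ be a compact $\cd(K,\infty)$ space with $K>0$. Then $b_1(\X)=0$, that is, every continuous map from $\X$ to the circle is null-homotopic.
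\end{theorem}
\begin{proof}
Otherwise Corollary \ref{cor:calibration}, with $b=1$, gives a calibration. This contradicts Proposition \ref{prop:main}.
\end{proof}

The \emph{length} of a closed form at $x$ is $|\omega|(x):=\limsup_{y\to x}|\omega(x,y)|/\sfd(x,y)$.

\begin{theorem}[Optimal forms have constant length]\label{thm:constant}
Let $\Xdm$ be a compact $\cd(0,\infty)$ space, $\ell\in\R^b\setminus\{0\}$ and $r\in(0,\rho]$. Then:
\begin{itemize}
\item[{\rm i)}] there is $\alpha\in\Pi(\mm,\mm)$, concentrated on $\{\sfd\le r\}$, with $\int\omega\,\d\alpha=r\|\ell\|$ for every closed form $\omega$ of class $\ell$;
\item[{\rm ii)}] if $\omega$ is optimal of class $\ell$, then for every $x\in\X$ there are $y^+,y^-\in\X$ with
\begin{equation}\label{eq:twosided}
\sfd(x,y^\pm)=r,\qquad\omega(x,y^\pm)=\pm r\|\ell\|,
\end{equation}
and in particular $|\omega|(x)=\|\ell\|$ at every point;
\item[{\rm iii)}] for every $p\in[1,\infty]$, the least $L^p(\mm)$ norm of $|\omega|$ among the closed forms of class $\ell$ with $\Lip(\omega)<\infty$ equals $\|\ell\|$.
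\end{itemize}
\end{theorem}
\begin{proof}
i) The two marginals of $\alpha$ agree, so $\int\omega\,\d\alpha=\ell\cdot\int\Omega\,\d\alpha$ depends only on the class. The set of $\ell$ for which $\alpha$ exists is invariant under positive multiples. It is also closed, because the couplings concentrated on $\{\sfd\le r\}$ form a weakly compact set. Thus we may assume that $\ell=L\zeta$, with $\zeta,L,\omega,u$ as in Corollary \ref{cor:calibration}.

Choose $j\in\N$ with $s:=r/j<L/2$. By Proposition \ref{prop:main} and Theorem \ref{thm:strassen}, some coupling in $\Pi(\mm,\mm)$ is concentrated on
\[
\{(x,y):\ \sfd(x,y)\le s,\ u(y)=u(x)+s\}.
\]
On this set $|\omega|\le s$ and $\omega\equiv s$ modulo $L$, so $\omega=s$. Gluing $j$ copies of the coupling, we get a random chain $x_0,\dots,x_j$ of diameter at most $r$. By \eqref{eq:cocycle} we have $\omega(x_0,x_j)=r$, so the law of $(x_0,x_j)$ is the required $\alpha$.

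ii) On the support of $\alpha$ we have $\omega\le\|\ell\|\sfd\le r\|\ell\|$. By i) and continuity, equalities hold on the whole support. This support is compact and $\mm$ has full support, so both its projections are equal to $\X$. Since $\omega$ is antisymmetric, \eqref{eq:twosided} follows.

iii) For $2r\le\rho$, let $G_r(x)$ be the supremum of $|\omega(x,y)|/\sfd(x,y)$ over $0<\sfd(x,y)<2r$. By i) we have $\|\ell\|\le\int G_r\,\d\mm$. Dominated convergence as $r\downarrow0$ gives $\|\ell\|\le\int|\omega|\,\d\mm$, and hence the same lower bound for all the $L^p$ norms. Optimal forms attain it.
\end{proof}

\subsection{A bound in terms of the dimension}
The next lemma lets us impose linear conditions on optimal forms, as if they made up a vector space of dimension $b$.

\begin{lemma}\label{le:BU}
Let $M<b$, and let $P$ be a linear map from the closed forms to $\R^M$ which is continuous under uniform convergence. Then there is an optimal form $\omega$ with $\Lip(\omega)=1$ and $P(\omega)=0$.
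\end{lemma}
\begin{proof}
Let $\Sigma:=\{\|\ell\|=1\}$ and $\varepsilon>0$. Choose a finite partition of unity $(\chi_j)$ on $\Sigma$ and points $\ell_j\in\Sigma$ such that $\Lip((\ell-\ell_j)\cdot\Omega)\le\varepsilon$ whenever $\chi_j(\ell)>0$. Let $\omega_j$ be optimal of class $\ell_j$, and put
\[
G(\ell):=\sum_j\chi_j(\ell)\big(\omega_j+(\ell-\ell_j)\cdot\Omega\big),\qquad\qquad\tilde G(\ell):=\frac{G(\ell)-G(-\ell)}2.
\]
Then $\tilde G$ is odd and continuous on $\Sigma$, and $\tilde G(\ell)$ is a closed form of class $\ell$ with $\Lip(\tilde G(\ell))\le1+\varepsilon$. By the Borsuk--Ulam theorem $P\circ\tilde G$ has a zero. We conclude by letting $\varepsilon\downarrow0$ and using the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $\Xdm$ be a compact $\cd(0,\infty)$ space and $U\subset\X$ a non-empty open set. Then
\[
b_1(\X)\le3^{\dim_HU}-1.
\]
In particular, every compact $\cd(0,N)$ space satisfies $b_1(\X)\le3^N-1$.
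\end{theorem}
\begin{proof}
Let $b$ be an integer with $1\le b\le b_1(\X)$. We claim that every closed ball $\bar B_r(x)$ with $r\le\rho$ contains $b+1$ points at mutual distance at least $r$.

Start with $z_0:=x$, and suppose that $z_0,\dots,z_M$ have been chosen, with $M<b$. Lemma \ref{le:BU} gives an optimal $\omega$ with $\Lip(\omega)=1$ and $\omega(x,z_i)=0$ for $1\le i\le M$; this also holds for $i=0$. Let $z_{M+1}$ be the point $y^+$ of \eqref{eq:twosided}. If $\sfd(z_i,z_{M+1})<r$ for some $i\le M$, then \eqref{eq:cocycle} gives $r=\omega(x,z_{M+1})=\omega(z_i,z_{M+1})<r$, which is absurd. The claim follows.

Fix $s<1/3$ and a ball $\bar B_{2r}(x)\subset U$ with $r\le\rho$. Starting from $x$ as generation $0$, assign to each point of generation $j$ the $b+1$ children given by the claim at radius $rs^j$. Every branch of this tree converges to a point of $U$. If two branches agree exactly up to generation $j$, their limits are at distance at least $rs^j\big(1-\frac{2s}{1-s}\big)$. Hence a subset of $U$ admits a Lipschitz map onto the set of branches, in which two such branches are given distance $s^j$. The latter space has Hausdorff dimension $\log(b+1)/\log(1/s)$. Letting $s\uparrow1/3$, we get $b+1\le3^{\dim_HU}$.
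\end{proof}

Some dimensional assumption is needed. The $\ell^2$-product of the circles of length $2^{-j}$, $j\in\N$, is a compact $\cd(0,\infty)$ space with $b_1=\infty$.

\subsection{Two cases where the sharp bound holds}
A \emph{blow-up} of $\X$ is a pointed Gromov--Hausdorff limit of $(\X,\sfd/r_j,x_j)$, where $r_j\downarrow0$ and the points $x_j$ are arbitrary. A norm is \emph{smooth} if it is $C^1$ away from the origin.

\begin{lemma}\label{le:normed}
Let $(V,|\cdot|)$ be a finite dimensional normed space which is smooth or strictly convex. Let $g\colon V\to\R$ be $1$-Lipschitz, and assume that for every $z\in V$ and $t>0$ there are $z_t^\pm$ with $|z_t^\pm-z|=t$ and $g(z_t^\pm)=g(z)\pm t$. Then there is $v\in V$ with $g(z+tv)=g(z)+t$ for all $z\in V$ and $t\in\R$.
\end{lemma}
\begin{proof}
Let the norm be strictly convex. Since $|z_t^+-z_s^-|=t+s$ for all $s,t>0$, there is a unit vector $v(z)$ with $z_t^\pm=z\pm tv(z)$. For any $z,z'$ we have
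\[
2t+g(z)-g(z')\le\big|z+tv(z)-z'+tv(z')\big|.
\]
Letting $t\to\infty$ gives $|v(z)+v(z')|=2$, so $v(z)=v(z')$.

Let now the norm be smooth, and assume $g(0)=0$. Write the points associated with the origin as $tv_t^\pm$, with $|v_t^\pm|=1$. Then
\[
t-|tv_t^+-z|\le g(z)\le|tv_t^--z|-t\qquad\forall z\in V.
\]
Along a sequence $t\to\infty$ we have $v_t^\pm\to v^\pm$. If $\xi^\pm$ is the differential of the norm at $v^\pm$, in the limit we get $\xi^+\le g\le-\xi^-$. Two linear functions which are ordered coincide. So $g=\xi^+$, and we take $v:=v^+$.
\end{proof}

\begin{theorem}\label{thm:tangent}
Let $\Xdm$ be a compact $\cd(0,\infty)$ space. Assume that some blow-up of $\X$ is a $k$-dimensional normed space $V$ which is smooth or strictly convex. Then $b_1(\X)\le k$. If $\X$ is $\cd(0,N)$, then moreover $k\le N$.
\end{theorem}
\begin{proof}
Suppose that $b_1(\X)>k$ and take $b:=k+1$. There are $R_j\to\infty$, $\varepsilon_j\to0$ and Borel maps $\phi_j\colon\{z\in V:|z|\le R_j\}\to\X$ such that
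\[
\phi_j(0)=x_j,\qquad\big|r_j^{-1}\sfd(\phi_j(z),\phi_j(z'))-|z-z'|\big|\le\varepsilon_j,
\]
and every point of $B_{r_j(R_j-1)}(x_j)$ is within distance $\varepsilon_jr_j$ of the image of $\phi_j$. Decreasing $R_j$, we may assume that $r_jR_j\to0$.

Fix a smooth $\chi\ge0$ on $V$ with compact support and $\int\chi\,\d z=1$. For $j$ large, Lemma \ref{le:BU} gives an optimal form $\omega_j$ with $\Lip(\omega_j)=1$ such that
\[
g_j(z):=r_j^{-1}\omega_j(x_j,\phi_j(z))\qquad\text{satisfies}\qquad\int g_j\,D\chi\,\d z=0\quad\text{in }V^*.
\]
By \eqref{eq:cocycle} we have $g_j(0)=0$ and $|g_j(z)-g_j(z')|\le|z-z'|+\varepsilon_j$. So a subsequence converges locally uniformly to a $1$-Lipschitz function $g$ with $\int g\,D\chi\,\d z=0$.

Applying \eqref{eq:twosided} at the point $\phi_j(z)$ with radius $tr_j$ and passing to the limit, we see that $g$ satisfies the assumption of Lemma \ref{le:normed}. For the resulting vector $v$ we get $\int g\,\partial_v\chi\,\d z=-\int\chi\,\d z=-1$, a contradiction.

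If $\X$ is $\cd(0,N)$, the Bishop--Gromov inequality shows that an $\varepsilon r$-separated subset of a ball of radius $r$ has at most $(5/\varepsilon)^N$ points, for $\varepsilon\le1$. A bound of the same order holds in $V$, so $k\le N$.
\end{proof}

In particular, the Berwald assumption in \cite[Theorem 5.6]{Ohta} is not needed for the bound by the dimension, at least for reversible metrics.

\begin{corollary}
Let $M$ be a closed connected $k$-manifold with a continuous reversible Finsler metric, whose norm is smooth or strictly convex in at least one tangent space. If $M$ is $\cd(0,\infty)$ for some probability measure of full support, then $b_1(M)\le k$.
\end{corollary}
\begin{proof}
Each normed tangent space is a blow-up of $M$, so Theorem \ref{thm:tangent} applies.
\end{proof}

The last result makes no assumption on the local structure.

\begin{theorem}\label{thm:poly}
Let $\Xdm$ be a compact $\cd(0,N)$ space with $N<\infty$, and let $b=b_1(\X)\ge1$. If the unit ball of the stable norm on $\R^b$ is a polytope, then $b_1(\X)\le N$.
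\end{theorem}
\begin{proof}
Consider the barycentric subdivision of the boundary $\Sigma$ of the polytope. For each of its vertices $v$ choose an optimal form $\omega_v$ of class $v$, with $\omega_{-v}=-\omega_v$, and extend affinely on the simplices. For every $\ell\in\Sigma$ we obtain a form $\omega_\ell$ of class $\ell$ with $\Lip(\omega_\ell)\le1$, which is therefore optimal.

The space is doubling and supports a Poincar\'e inequality \cite{Rajala12}. By \cite{Cheeger} there are a Lipschitz map $\varphi\colon\X\to\R^k$ and a set $U$ of positive measure such that every Lipschitz function is differentiable with respect to $\varphi$ at $\mm$-a.e.\ point of $U$. By \cite{DMR} the measure $\varphi_\sharp(\mm|_U)$ is absolutely continuous, so $k\le\dim_H\X\le N$.

By \eqref{eq:cocycle}, each $\omega_v$ is locally the increment of a Lipschitz function. There are finitely many vertices, so we can find a point $x$ and vectors $\xi_v=-\xi_{-v}\in\R^k$ with
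\[
\omega_v(x,y)=\xi_v\cdot(\varphi(y)-\varphi(x))+o(\sfd(x,y))\qquad\text{as }y\to x.
\]
The affine extension $\ell\mapsto\xi_\ell$ is an odd continuous map from $\Sigma$ to $\R^k$, and the same expansion holds for $\omega_\ell$ with $\xi_\ell$. Since $|\omega_\ell|(x)=1$ by Theorem \ref{thm:constant}, this map has no zero. The Borsuk--Ulam theorem gives $b\le k$.
\end{proof}

\begin{remark}\label{rem:open}\rm
We do not know whether $b_1\le N$ holds on every compact $\cd(0,N)$ space. The proof of Theorem \ref{thm:tangent} does not extend to arbitrary norms. On the plane with the norm $|z_1|+|z_2|$, the function $g(z)=|z_1|-|z_2|$ has points $z_t^\pm$ as in Lemma \ref{le:normed}, but there is no direction along which it grows at unit speed everywhere. Our bounds also rely on \eqref{eq:twosided} holding at one point for all classes at once, and for this reason they give nothing when $K<0$.\fr
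\end{remark}

\appendix
\section{Proof of Lemma \ref{le:KAM}}\label{A}
We adapt the usual construction by the Lax--Oleinik semigroup \cite{Fathi}. Let $\omega$ be any optimal form of class $\ell$, so that $\Lip(\omega)=1$. For $T>0$ put
\[
f_T(x):=\min\Big\{T-\int_\gamma\omega\ :\ \gamma\colon[0,T]\to\X\text{ is $1$-Lipschitz},\ \gamma_0=x\Big\}.
\]
By the Arzel\`a--Ascoli theorem the minimum is attained and $f_T$ is lower semicontinuous. Moreover $0\le f_T\le T$, the function $T\mapsto f_T(x)$ is non-decreasing, and
\begin{equation}\label{eq:dpp}
f_{r+T}(x)=\min_{\sfd(x,y)\le r}\big(r-\omega(x,y)+f_T(y)\big)\qquad\forall r\in(0,\rho].
\end{equation}

\noindent\textsc{Step 1}. We claim that $\min f_T=0$ for every $T$. Otherwise $\min f_T=\eta T$ for some $T$ and some $\eta\in(0,1]$. Cutting a Lipschitz curve $\gamma$ into arcs of length $T$ and a shorter remainder, we get $\int_\gamma\omega\le(1-\eta)\,{\rm length}(\gamma)+T$. Hence
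\[
g(x):=\inf\Big\{(1-\eta)\,{\rm length}(\gamma)-\int_\gamma\omega\ :\ \gamma\text{ is a Lipschitz curve starting at }x\Big\}
\]
takes values in $[-T,0]$. For $\sfd(x,y)\le\rho$, considering curves which begin with a geodesic from $x$ to $y$ gives
\[
\omega(x,y)+g(x)-g(y)\le(1-\eta)\sfd(x,y).
\]
Exchanging $x$ and $y$, we see that $g$ is continuous and that the left hand side is a closed form of class $\ell$ with Lipschitz constant at most $1-\eta$. This contradicts $\|\ell\|=1$.

\noindent\textsc{Step 2}. From any point, a zero of $f_T$ can be reached in time $D:={\rm diam}(\X)$, so $f_{D+T}\le2D$. Thus $f:=\sup_Tf_T$ is finite. Taking $r=\sfd(x,y)$ in \eqref{eq:dpp} and letting $T\to\infty$, we get
\[
\omega'(x,y):=\omega(x,y)+f(x)-f(y)\le\sfd(x,y).
\]
As before, $f$ is continuous and $\omega'$ is an optimal form of class $\ell$.

Given $x$ and $r\le\rho$, let $y_T$ attain the minimum in \eqref{eq:dpp}, and let $y$ be the limit of $y_T$ along a sequence $T\to\infty$. For fixed $S$ and $T\ge S$ we have $f(x)\ge r-\omega(x,y_T)+f_S(y_T)$. By lower semicontinuity, $f(x)\ge r-\omega(x,y)+f_S(y)$. Letting $S\to\infty$, we obtain $\omega'(x,y)\ge r\ge\sfd(x,y)$. So equalities hold, and $\omega'$ is the required form. \qed

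\end{document}
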